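\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrl}{\mathscr{L}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[An explicit singular minimizer]{An explicit continuous Lagrangian with a densely singular minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gratwick and Preiss showed that a one-dimensional variational problem whose Lagrangian is continuous, and strictly convex and superlinear in the derivative, can have a Lipschitz minimizer that fails to be differentiable on a dense $G_\delta$ set. We give a short, elementary proof. The minimizer and the Lagrangian are given by formulas, and a single approximation lemma yields both minimality and non-differentiability. The argument also produces infinite Dini derivatives, and reaches the sharp modulus of continuity for Lagrangians of the form $p^2+V(t,y)$.
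\end{abstract}
\maketitle

\section{Introduction}

Given a Lagrangian $L\colon[a,b]\times\R\times\R\to\R$, with variables $(t,y,p)$, consider the minimization of
\[
\scrl(u)=\int_a^b L(t,u(t),u'(t))\,dt
\]
among absolutely continuous functions with fixed values at $a$ and $b$. By the direct method of Tonelli~\cite{Ton}, the minimum is attained when $L$ is continuous, and convex and superlinear in $p$. Tonelli's partial regularity theorem asks for more: if $L$ is $C^3$ and $L_{pp}>0$, then a minimizer has a derivative in $[-\infty,\infty]$ at every point, and this derivative is continuous; see~\cite{BM,BGH}. Ball and Mizel~\cite{BM} showed that infinite values do occur, and Davie~\cite{Davie} that they can occur on any prescribed closed null set.

The gap between the hypotheses of these two theorems has been narrowed by several authors. Partial regularity survives under the Lipschitz conditions of Clarke and Vinter~\cite{CV} and of Cs\"ornyei et al.~\cite{uss}, and under the H\"older condition of Sych\"ev~\cite{Sych}. Gratwick and Preiss~\cite{GP} proved that it does not survive under continuity alone. Their minimizer is Lipschitz; Gratwick~\cite{Gra} later gave one with Dini derivatives $\pm\infty$ on a dense set. Both constructions insert the singularities one at a time, with inductive control of first and second derivatives, and add a separate weight to the Lagrangian for each. Minimality is then proved in~\cite{GP} by studying the shape of a hypothetical rival minimizer near each singularity and comparing a sequence of approximating functionals.

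Our purpose is to prove the theorem of~\cite{GP} directly. It is stated there for $T=e^{-e}/2$.

\begin{theorem}[Gratwick--Preiss]\label{main}
For every $T>0$ there are a Lipschitz function $w\colon[-T,T]\to\R$ and a continuous $L\colon[-T,T]\times\R\times\R\to[0,\infty)$, with $L\ge p^2$ and $L_{pp}=2$, having the following properties:
\begin{itemize}
\item $w$ is the unique minimizer of
\[
\scrl(u)=\int_{-T}^T L(t,u(t),u'(t))\,dt
\]
among all $u\in\AC[-T,T]$ with $u(\pm T)=w(\pm T)$;
\item $\overline Dw(x)=1$ and $\underline Dw(x)=-1$ at every point $x$ of a dense $G_\delta$, and so second category, subset $\Sigma$ of $[-T,T]$.
\end{itemize}
\end{theorem}

In fact, for any dense sequence $\{x_n\}_{n=1}^\infty$ in $[-T,T]$, one can take
\begin{align}
w(t)&=\int_0^t\sin\Bigg(\sum_{n=1}^\infty 2^{-n}\log\log\Big(e+\frac1{|s-x_n|}\Big)\Bigg)\,ds,\label{w}\\
L(t,y,p)&=p^2+\frac{30}{\log\big(e+1/|y-w(t)|\big)},\label{L}
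\end{align}
where the last fraction is read as $0$ when $y=w(t)$.

Two choices make the proof short. First, the singularities are summed \emph{inside} the sine. The factor $2^{-n}$ then slows the oscillation at $x_n$ without reducing its amplitude, so no gluing or induction is needed. Second, given a competitor $u$, we cut off all the singularities at the \emph{same} scale, $\|u-w\|_\infty$. The relative positions of the $x_n$ then play no role, and the estimate applies to every competitor, so no existence theorem is needed either.

From~\cite{GP} we keep the form of the Lagrangian, namely $p^2$ plus a penalty for leaving the graph of $w$, the use of the sine of an iterated logarithm, and the plan of flattening the derivative near a singularity and integrating by parts. The other ingredients are familiar. The function $\sin\log\log(1/|t|)$ is a standard example in elliptic regularity and in the theory of vanishing mean oscillation~\cite{Fre,BN}; summing translates over a dense set is the classical condensation of singularities; and splitting a function into a Lipschitz part and a small part is the basic device of real interpolation~\cite{BL}. No result from these sources is used in the proofs.

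\begin{notation}
The absolutely continuous functions on $[-T,T]$ are denoted by $\AC[-T,T]$, and the least Lipschitz constant of $g$ by $\Lip(g)$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and integrals without limits, are taken over $[-T,T]$. The Dini derivatives $\overline Dw(x)$ and $\underline Dw(x)$ are the upper and lower limits of $(w(t)-w(x))/(t-x)$ as $t\to x$.
\end{notation}

\section{The construction}\label{construction}

For $s>0$ put
\[
\phi(s)=\frac1{\log(e+1/s)}\qquad\text{and}\qquad\lambda(s)=-\log\phi(s)=\log\log(e+1/s),
\]
and let $\phi(0)=0$ and $\lambda(0)=\infty$. The function $\phi\colon[0,\infty)\to[0,1)$ is continuous and increasing, and for $s>0$
\begin{equation}\label{lambda}
0\le-\lambda'(s)=\frac{\phi'(s)}{\phi(s)}=\frac{\phi(s)}{s(1+es)}\le\frac{\phi(s)}s.
\end{equation}
In particular $\phi'(s)/\phi(s)\le1/s$, so $\phi(s)/s$ is decreasing.

Fix a dense sequence $\{x_n\}_{n=1}^\infty$ in $[-T,T]$. For $t\in[-T,T]$ and $r>0$ define
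\[
f(t)=\sum_{n=1}^\infty2^{-n}\lambda(|t-x_n|)\qquad\text{and}\qquad
f_r(t)=\sum_{n=1}^\infty2^{-n}\lambda\big(\max\{|t-x_n|,r\}\big).
\]
The $n$th term of the second series lies between $0$ and $2^{-n}\lambda(r)$, so $f_r(t)$ is finite and jointly continuous in $r>0$ and $t$. By monotone convergence, $f_r(t)$ increases to $f(t)\in[0,\infty]$ as $r\downarrow0$.

\begin{lemma}\label{approx}
For every $r>0$ we have $\Lip(f_r)\le\phi(r)/r$ and $\|f-f_r\|_2\le2\sqrt r\,\phi(r)$.
\end{lemma}

\begin{proof}
The weights $2^{-n}$ sum to $1$, so by the triangle inequality it suffices to prove both bounds for a single translate of $\lambda(|\cdot|)$. For $s\ge r$, \eqref{lambda} gives $|\lambda'(s)|\le\phi(s)/s\le\phi(r)/r$, whence the first bound. For $0<s<r$ it gives
\[
0\le\lambda(s)-\lambda(r)\le\int_s^r\frac{\phi(\tau)}\tau\,d\tau\le\phi(r)\log\frac rs.
\]
The second bound follows, since $\int_{-r}^r\log^2(r/|s|)\,ds=4r$.
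\end{proof}

Thus $f\in L^2$, and in particular $f$ is finite almost everywhere. We may therefore define, as in~\eqref{w} and~\eqref{L},
\[
w(t)=\int_0^t\sin f(s)\,ds\qquad\text{and}\qquad L(t,y,p)=p^2+30\,\phi(|y-w(t)|).
\]
Clearly $\Lip(w)\le1$, and $L$ is continuous with $L\ge p^2$ and $L_{pp}=2$. Put $g_r=\sin f_r$. The sine is $1$-Lipschitz, so Lemma~\ref{approx} gives, for all $r>0$,
\begin{equation}\label{key}
\Lip(g_r)\le\frac{\phi(r)}r\qquad\text{and}\qquad\|w'-g_r\|_2\le2\sqrt r\,\phi(r).
\end{equation}

\section{Minimality}\label{minimality}

When $w$ is perturbed to $w+v$, the only term that can lower the energy is $2\int w'v'$. We split $w'$ into $g_r$, which we integrate by parts, and $w'-g_r$, which is small.

\begin{proposition}\label{min}
If $u\in\AC[-T,T]$, $u(\pm T)=w(\pm T)$ and $u\ne w$, then $\scrl(u)>\scrl(w)$.
\end{proposition}

\begin{proof}
We may assume that $u'\in L^2$, since otherwise $\scrl(u)=\infty>\scrl(w)$. Put
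\[
v=u-w,\qquad r=\|v\|_\infty>0,\qquad A=\int(v')^2,\qquad B=\int\phi(|v|)>0.
\]
Since $\phi(s)/s$ is decreasing, we have $\frac{\phi(r)}r|v|\le\phi(|v|)$ everywhere. As $v(\pm T)=0$, integration by parts and~\eqref{key} therefore give
\begin{equation}\label{smooth}
\Big|\int g_rv'\Big|=\Big|\int g_r'v\Big|\le\frac{\phi(r)}r\int|v|\le B.
\end{equation}
Next, $v^2$ rises from $0$ to $r^2$ and returns to $0$, so $r^2\le\frac12\int|(v^2)'|=\int|vv'|$. Using $\phi^2\le\phi$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{height}
r\phi(r)^2\le r\phi(r)\le\frac{\phi(r)}r\int|vv'|\le\int\phi(|v|)\,|v'|\le\sqrt{AB}.
\end{equation}
Hence, by~\eqref{key},
\begin{equation}\label{rough}
2\Big|\int(w'-g_r)v'\Big|\le4\sqrt r\,\phi(r)\sqrt A\le4A^{3/4}B^{1/4}\le A+27B,
\end{equation}
where the last step is the arithmetic--geometric mean inequality for $A/3$, $A/3$, $A/3$ and $27B$. Combining~\eqref{smooth} and~\eqref{rough},
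\[
\scrl(u)-\scrl(w)=A+30B+2\int w'v'\ge A+30B-2B-(A+27B)=B>0.\qedhere
\]
\end{proof}

\section{Singularity}\label{singularity}

The same two bounds show that the difference quotients of $w$ at scale $r$ are close to $g_r$.

\begin{proposition}\label{sing}
If $f(x)=\infty$, then $\overline Dw(x)=1$ and $\underline Dw(x)=-1$.
\end{proposition}

\begin{proof}
Let $t\in[-T,T]\setminus\{x\}$, let $r=|t-x|$, and let $I$ be the interval between $x$ and $t$. By the Cauchy--Schwarz inequality and~\eqref{key},
\begin{equation}\label{quotient}
\Big|\frac{w(t)-w(x)}{t-x}-g_r(x)\Big|\le\frac1r\int_I|w'-g_r(x)|
\le\frac{\|w'-g_r\|_2}{\sqrt r}+r\,\Lip(g_r)\le3\phi(r).
\end{equation}
The right-hand side tends to $0$ with $r$. The function $r\mapsto f_r(x)$ is continuous on $(0,\infty)$ and tends to $\infty$ as $r\downarrow0$. So $g_r(x)=\sin f_r(x)$ takes each of its extreme values $1$ and $-1$ for arbitrarily small $r$, and the result follows.
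\end{proof}

\section{Conclusion}\label{conclusion}

Let
\[
\Sigma=\{x\in[-T,T]:f(x)=\infty\}=\bigcap_{k=1}^\infty\bigcup_{r>0}\{x\in[-T,T]:f_r(x)>k\}.
\]
This set is $G_\delta$ because each $f_r$ is continuous, and dense because it contains every $x_n$. By Baire's theorem it is of second category. Propositions~\ref{min} and~\ref{sing} now give Theorem~\ref{main}.\qed

\section{Further results}

We record two by-products of the proof. The first recovers the non-Lipschitz example announced in~\cite{GP} and proved in~\cite[Section~2]{Gra}.

\begin{proposition}
There is $w\in\AC[-T,T]$, with $w'\in L^2$, which is the unique minimizer with its boundary values for the Lagrangian~\eqref{L}, and which satisfies $\overline Dw=+\infty$ and $\underline Dw=-\infty$ on $\Sigma$.
\end{proposition}

\begin{proof}
In the definitions of $w$ and $g_r$, replace the sine by $F(z)=\frac12z\sin\log z$, $z>0$. Since $F$ is $1$-Lipschitz, \eqref{key} still holds, and so $w'\in L^2$. Proposition~\ref{min} and estimate~\eqref{quotient} use nothing else about $w$. Finally, $F(z)$ has upper limit $+\infty$ and lower limit $-\infty$ as $z\to\infty$, so we conclude as in Proposition~\ref{sing}.
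\end{proof}

The second identifies the moduli of continuity that the penalty can have. Part~(b) is the known Campanato-type argument for almost minimizers (compare~\cite{Spa,DGG}), and is included to show that part~(a) is sharp. Dini-type hypotheses for multiple integrals are studied in~\cite{BKM,Tei}; we attempt no comparison with the precise assumptions made there.

\begin{proposition}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, concave and strictly increasing, with $\omega(0)=0$, and let $J=\int_0^1\sqrt{\omega(s)}\,ds/s$.
\begin{itemize}
\item[(a)] If $J=\infty$, then Theorem~\ref{main} holds, for a suitable $w$, with
\[
L(t,y,p)=p^2+\omega(|y-w(t)|).
\]
\item[(b)] If $J<\infty$, and $V\colon[-T,T]\times\R\to\R$ is continuous and satisfies $|V(t,y)-V(t,z)|\le\omega(|y-z|)$, then every minimizer for $p^2+V(t,y)$ with fixed boundary values is $C^1$.
\end{itemize}
\end{proposition}

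\begin{proof}
(a) After rescaling $\omega$, it suffices to treat the penalty $30\,\omega(|y-w(t)|)$. By concavity $h/\omega(h)$ is non-decreasing, so $h\mapsto r=h/\sqrt{\omega(h)}$ is an increasing homeomorphism of $(0,\infty)$. With $r$ and $h$ so related, redefine
\[
\phi(r)=\sqrt{\omega(h)}\qquad\text{and}\qquad\lambda(s)=\int_{\min\{s,1\}}^1\frac{\phi(\tau)}\tau\,d\tau.
\]
Then $\phi$ is increasing, $\phi(0+)=0$, the ratio $\phi(r)/r=\omega(h)/h$ is non-increasing, and $0\le-\lambda'(s)\le\phi(s)/s$ for $s\ne1$. For $h\le1$ we have $h\ge\omega(1)r^2$. Thus $\phi(r)\ge\sqrt{\omega(\omega(1)r^2)}$ for small $r$, and $J=\infty$ gives $\lambda(0)=\infty$. These are the only properties of $\phi$ and $\lambda$ needed for Lemma~\ref{approx}, for~\eqref{key}, and in Sections~\ref{singularity} and~\ref{conclusion}.

In the proof of Proposition~\ref{min}, now take $h=\|v\|_\infty$, the corresponding $r$, and $B=\int\omega(|v|)$. We have
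\[
\omega(h)\,v^2/h^2\le\omega(h)\,|v|/h\le\omega(|v|).
\]
So~\eqref{smooth} still holds, and in place of~\eqref{height} we have
\[
r\phi(r)^2=h\sqrt{\omega(h)}\le\frac{\sqrt{\omega(h)}}h\int|vv'|\le\int\sqrt{\omega(|v|)}\,|v'|\le\sqrt{AB}.
\]
The rest of that proof is unchanged.

(b) Let $u$ be a minimizer. Its energy is finite, so $K=1+\|u'\|_2<\infty$. For an interval $I\subseteq[-T,T]$, let $l$ be the affine function agreeing with $u$ at the ends of $I$, and let $m_I$ be its slope. On $I$ we have $|u-l|\le\int_I|u'|\le K\sqrt{|I|}$. Replacing $u$ by $l$ on $I$ cannot lower the energy, so
\[
\int_I(u'-m_I)^2=\int_I\big((u')^2-m_I^2\big)\le|I|\,\omega\big(K\sqrt{|I|}\big).
\]
For $x\in[-T,T]$ and $k\ge0$, the intervals $I_k(x)=(1-2^{-k})x+2^{-k}[-T,T]$ are nested, contain $x$, and halve in length at each step. The functions $q_k(x)=m_{I_k(x)}$ are continuous, and by the Cauchy--Schwarz inequality
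\[
|q_{k+1}-q_k|^2\le2\,\omega\big(K\sqrt{2^{1-k}T}\big).
\]
Since $J<\infty$, the square roots of the right-hand sides are summable, so the $q_k$ converge uniformly. Their limit is continuous and equals $u'$ almost everywhere. Hence $u\in C^1$.
\end{proof}

For example, if $\omega(s)=(\log1/s)^{-\alpha}$ for small $s$, with $\alpha>0$, then singular minimizers occur precisely when $\alpha\le2$.

\end{document}
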